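# Symmetric products and the loop space decomposition of complex Stiefel manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Beben's $p$-local decomposition of the loop space of a complex Stiefel manifold. The factors are the loop spaces of explicit $(p-1)$-fold symmetric products. The proof uses only textbook homotopy theory, and does not need the Cohen–Neisendorfer construction of finite $H$-spaces. It also extends the range from $n\le (p-1)(p-2)$ to $n\le (p-1)^2+1$.

## 1. The theorem

Fix an odd prime $p$, put $q=2(p-1)$, and localize all spaces at $p$. Let $W_{n,m}=SU(n)/SU(n-m)$.

**Theorem.** *Let $0<m<n\le (p-1)^2+1$. There is a homotopy equivalence*
$$\Omega W_{n,m}\simeq\prod_{i=1}^{p-1}\Omega D_i ,$$
*where $D_i$ is an $H$-space whose Pontryagin ring, with $\mathbb Z_{(p)}$ or $\mathbb F_p$ coefficients, is*
$$H_*(D_i)\cong\Lambda\big(y_{2(n-m+i)-1},\ y_{2(n-m+i)-1+q},\ \dots,\ y_{2(n-m+i)-1+k_iq}\big).$$
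*Here $k_i$ is the largest integer with $2(n-m+i)-1+k_iq\le 2n-1$.*

If $i>m$, the list of generators is empty and $D_i$ is contractible.

### Previous results

Beben [1, Theorem 1.1] proved the theorem for $n\le(p-1)(p-2)$, building on the decompositions of $SU(n)$ by Mimura–Nishida–Toda [12] and Theriault [14]. He splits $SU(n-m)$ and $SU(n)$ compatibly and then takes homotopy fibres. Kaji, Ohsita and Theriault [9, §2] formulated this method for general homomorphisms of Lie groups.

Both treatments rest on a theorem of Cohen and Neisendorfer [3], which refines work of Cooke, Harper and Zabrodsky [4]. To a complex $X$ with at most $p-2$ cells, all odd-dimensional, it assigns a space $M(X)$ with four properties:

1. Its homology is the exterior algebra on $\widetilde H_*X$.
2. The construction takes cofibrations to fibrations.
3. There is a natural map $M(X)\to\Omega\Sigma X$.
4. This map has a left homotopy inverse, so $M(X)$ is an $H$-space.

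That theorem contains the main difficulty. Its proof analyses the commutator subalgebra of a free graded Lie algebra, realizes the generators of that subalgebra geometrically, and derives a product decomposition of $\Omega\Sigma X$.

### What is new

We show that, for the complexes needed here, the ordinary symmetric product
$$D(X)=SP^{p-1}X=X^{p-1}/\Sigma_{p-1}$$
has all four properties, each with a one-paragraph proof (Lemmas 2–5). In particular, the multiplication comes from the observation that $SP^{p-2}X\to SP^{p-1}X$ is an equivalence when $X$ has at most $p-2$ cells, so that one can always add another point.

No Lie algebras, Samelson products or Hopf invariants occur. We assume no existence theorem for finite $H$-spaces, no known decomposition of $SU(n)$, and no lemma of [1]. The construction also makes sense for $p-1$ cells, which gives the larger range.

We keep Beben's plan of comparing fibres. Splitting a suspension by a self-map is a classical device [2, 11], which we reprove as Lemma 1. Producing an $H$-structure from a generating subcomplex and a retraction after suspension is also a familiar idea; compare [4], [6] and [5, §3].

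## 2. Conventions and standard tools

Spaces are pointed, simply connected and of CW type. All constructions, including symmetric products, are followed by localization at $p$. Homology has coefficients in $R=\mathbb Z_{(p)}$ and is finitely generated in each degree. Cohomology has coefficients in $\mathbb F_p$. By Whitehead's theorem, a map inducing an isomorphism in either theory is a homotopy equivalence.

We use four textbook facts.

* **Transfer.** The functor $SP^rX=X^r/\Sigma_r$ preserves homotopies and simple connectivity. If $r<p$, then $r!$ is invertible in $R$, and $H_*(SP^rX)$ is the module of coinvariants $H_*(X^r)_{\Sigma_r}$.
* **The James construction** [8], [7, §§3.C, 4.J]. The free monoid $JX$ on the pointed space $X$ is equivalent to $\Omega\Sigma X$, compatibly with the inclusions of $X$. If $V=\widetilde H_*X$ is free, then $H_*JX$ is the tensor algebra $TV$.
* **Eilenberg–Moore** [10, Ch. 7]. If $F\to E\to B$ is a fibration and $H^*E$ is free over $H^*B$, then restriction identifies $H^*F$ with $H^*E\otimes_{H^*B}\mathbb F_p$.
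* **The homology of $SU(n)$** [13, Ch. IV]. There are maps $\Sigma\mathbb CP^{n-1}\to SU(n)$, compatible as $n$ varies, which identify $H_*SU(n)$ with the primitively generated exterior algebra on $\widetilde H_*\Sigma\mathbb CP^{n-1}$. Dually, $H^*SU(n)$ is exterior on classes that restrict to a basis of $\widetilde H^*\Sigma\mathbb CP^{n-1}$.

A *pair* $(X,X')$ means a map $X'\to X$, and a *map of pairs* is a homotopy commutative square. A map of pairs that is an equivalence on both spaces therefore has an inverse.

Fix a positive integer $\lambda$ that is a primitive root modulo $p$. A self-map of a space or pair has *degree $\lambda$* if it induces multiplication by $\lambda$ on the reduced homology of each space involved.

**Lemma 1.** *Let $f$ be a self-map of a pair $(Y,Y')$. Suppose that $\widetilde H_*Y$ and $\widetilde H_*Y'$ have finite bases of eigenvectors for $f_*$, with integer eigenvalues. For each integer $c$ there is a map of pairs*
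$$(\Sigma Y,\Sigma Y')\to(T_c,T_c')$$
*which in reduced homology is the projection onto the span of the basis vectors with eigenvalue congruent to $c$ modulo $p$.*

*Proof.* Using the suspension coordinate to subtract, let $\theta$ be the composite of the maps $\Sigma f-b\cdot\mathrm{id}$, where $b$ runs over the eigenvalues not congruent to $c$. It is a self-map of the pair, because $\Sigma Y'\to\Sigma Y$ is a suspension. It multiplies the specified basis vectors by units of $R$ and kills the others. Let $T_c$ and $T_c'$ be its mapping telescopes on $\Sigma Y$ and $\Sigma Y'$. A commuting homotopy for $\theta$ extends $\Sigma Y'\to\Sigma Y$ to a map $T_c'\to T_c$. ∎

## 3. Symmetric products

Call $X$ *small* if $\widetilde H_*X$ is free, concentrated in odd degrees, and of rank at most $p-1$. We call this rank the *rank of $X$*.

Suppose $\widetilde H^*X$ is finite-dimensional and concentrated in odd degrees. Call a map $X\to Y$ *generating* if $H^*Y$ is an exterior algebra on classes that restrict to a basis of $\widetilde H^*X$. We will use the following test.

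> $(*)$ If $X\to Y$ and $X\to Z$ are generating, then any map $Y\to Z$ compatible with them up to homotopy is an equivalence.

Indeed, products vanish in $\widetilde H^*X$, so restriction identifies the indecomposables of both $H^*Y$ and $H^*Z$ with $\widetilde H^*X$. Thus $H^*Z\to H^*Y$ is onto, and the two algebras have the same finite dimension.

**Lemma 2.** *Let $X$ be small, let $V=\widetilde H_*X$, and let $r$ be a positive integer with $\operatorname{rank}X\le r\le p-1$. There are natural isomorphisms*
$$H_*(SP^rX)\cong\Lambda V,\qquad H^*(SP^rX)\cong\Lambda(\widetilde H^*X),$$
*the second being an isomorphism of algebras. The quotient map $X^r\to SP^rX$ induces the multiplication $(R\oplus V)^{\otimes r}\to\Lambda V$, and the inclusion $X\to SP^rX$ is generating.*

*Proof.* Interchanging two odd classes introduces a sign. Hence the transfer and the Künneth theorem give
$$H_*(SP^rX)=\big((R\oplus V)^{\otimes r}\big)_{\Sigma_r}=\bigoplus_{w=0}^r\Lambda^wV=\Lambda V,$$
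with the quotient map as stated. The elements of $V$ are primitive in $H_*X$, by parity. Since the quotient map is a surjection of coalgebras, $\Lambda V$ has its usual coproduct, with $V$ primitive. Reducing modulo $p$ and dualizing gives the remaining claims. ∎

From now on write $D(X)=SP^{p-1}X$.

**Lemma 3.** *Let $X'\to X$ be a map of small spaces that is split injective in homology, and let $A$ be its mapping cone. Then the homotopy fibre of $D(X')\to D(X)$ is $\Omega D(A)$.*

*Proof.* The space $A$ is small, and $0\to\widetilde H^*A\to\widetilde H^*X\to\widetilde H^*X'\to0$ is exact. Let $F$ be the homotopy fibre of $D(X)\to D(A)$. It is simply connected because $D(A)$ is $2$-connected. By Lemma 2, $H^*D(X)$ is free over $H^*D(A)$, so
$$H^*F=\Lambda(\widetilde H^*X)\otimes_{\Lambda(\widetilde H^*A)}\mathbb F_p=\Lambda(\widetilde H^*X').$$
The composite $D(X')\to D(X)\to D(A)$ is null-homotopic, so the first map lifts to $F$. The lift is an equivalence, since $H^*F$ and $H^*D(X')$ are the same quotient of $H^*D(X)$. Thus $D(X')\to D(X)\to D(A)$ is a homotopy fibration, and the claim follows. ∎

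**Lemma 4.** *Let $(X,X')$ be a pair of small spaces with a self-map of degree $\lambda$. Then the inclusion $(X,X')\to(\Omega\Sigma X,\Omega\Sigma X')$ extends, up to homotopy, to a map of pairs*
$$s\colon (D(X),D(X'))\to(\Omega\Sigma X,\Omega\Sigma X').$$

*Proof.* By Lemma 2, the induced self-map of $(D(X),D(X'))$ acts on the $w$-th exterior powers by $\lambda^w$. For $1\le w\le p-1$, we have $\lambda^w\equiv\lambda \pmod p$ only when $w=1$. So Lemma 1 supplies the second map in a composite
$$(\Sigma X,\Sigma X')\to(\Sigma D(X),\Sigma D(X'))\to(T_\lambda,T_\lambda')$$
which is a homology isomorphism, and hence an equivalence. Following the second map by the inverse of this equivalence gives a retraction onto $(\Sigma X,\Sigma X')$. Let $s$ be its adjoint. ∎

**Lemma 5.** *Let $A$ be small, of rank at most $p-2$, with a self-map of degree $\lambda$. Then $D(A)$ is an $H$-space with Pontryagin ring $\Lambda V$, where $V=\widetilde H_*A$.*

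*Proof.* By Lemma 2, the inclusion $SP^{p-2}A\to D(A)$ is an equivalence. The map $A\times SP^{p-2}A\to D(A)$ that adds a point therefore gives a map
$$a\colon A\times D(A)\to D(A),$$
which induces exterior multiplication in homology. By homotopy extension, we may arrange that $a(*,y)=y$ and $a(x,*)=x$. The formula
$$\rho(x_1x_2\cdots x_t)=a\big(x_1,a(x_2,\dots,a(x_t,*)\dots)\big)$$
then defines a map $\rho\colon JA\to D(A)$ extending the inclusion of $A$. In homology, $\rho$ is the quotient homomorphism $TV\to\Lambda V$.

Lemma 4, applied to $(A,*)$, gives $s\colon D(A)\to JA$. By $(*)$, the composite $\rho s$ is an equivalence, so $\sigma=s(\rho s)^{-1}$ is a right homotopy inverse of $\rho$. Hence $\mu(y,z)=\rho(\sigma(y)\sigma(z))$ is an $H$-structure on $D(A)$. Its Pontryagin product is
$$\mu_*(u\otimes v)=\rho_*(\sigma_*u\cdot\sigma_*v)=\rho_*\sigma_*u\wedge\rho_*\sigma_*v=u\wedge v .\qquad∎$$

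## 4. Proof of the theorem

Put $k=n-m$ and $(Q,Q')=(\Sigma\mathbb CP^{n-1},\Sigma\mathbb CP^{k-1})$. Then $\widetilde H_*Q$ has a basis $y_{2t+1}$ with $1\le t<n$, and $\widetilde H_*Q'$ is spanned by those with $t<k$.

**Step 1: splitting $(Q,Q')$.** The self-map
$$[z_1:\dots:z_n]\mapsto[z_1^\lambda:\dots:z_n^\lambda]$$
of $(\mathbb CP^{n-1},\mathbb CP^{k-1})$ acts on $H_{2t}$ by $\lambda^t$. For $1\le i\le p-1$, apply Lemma 1 with $c=\lambda^{k+i-1}$. We obtain a map $(Q,Q')\to(C_i,C_i')$ which in homology projects onto the span of the $y_{2t+1}$ with
$$t\equiv k+i-1\pmod{p-1}.$$
Adding these maps with the suspension coordinate gives a homology isomorphism, and hence an equivalence
$$(Q,Q')\simeq\bigvee_{i=1}^{p-1}(C_i,C_i').$$
The spaces $C_i$ and $C_i'$ are small, because $n-1\le(p-1)^2$.

The map $C_i'\to C_i$ is split injective in homology. Let $A_i$ be its mapping cone, and define
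$$D_i=D(A_i)=SP^{p-1}A_i .$$
A basis of $\widetilde H_*A_i$ consists of the $y_{2t+1}$ with $k\le t<n$ and $t\equiv k+i-1 \pmod{p-1}$. These are exactly the generators listed in the theorem.

The suspension $(Q,Q')$ has a self-map of degree $\lambda$, and therefore so does its retract $(C_i,C_i')$. An induced self-map of $A_i$ also has degree $\lambda$, since $H_*C_i\to H_*A_i$ is onto.

**Step 2: the decomposition.** The inclusion $SU(k)\to SU(n)$ is a loop map. So, by adjunction, the composite $(C_i,C_i')\to(Q,Q')\to(SU(n),SU(k))$ extends to a pair of loop maps
$$h_i\colon(\Omega\Sigma C_i,\Omega\Sigma C_i')\to(SU(n),SU(k)).$$
Put $g_i=h_is$, with $s$ from Lemma 4. Multiplying $g_1,\dots,g_{p-1}$ in this order gives a homotopy commutative square
$$
\begin{array}{ccc}
\prod_i D(C_i')&\longrightarrow&\prod_i D(C_i)\\
\big\downarrow&&\big\downarrow\\
SU(k)&\longrightarrow&SU(n).
\end{array}
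$$
On $\bigvee_i C_i\simeq Q$, the right vertical map restricts to the standard map $Q\to SU(n)$. Both this map and $\bigvee_iC_i\to\prod_iD(C_i)$ are generating. By $(*)$, the right vertical map is an equivalence. The same argument applies to the left one.

The two rows therefore have equivalent homotopy fibres. The fibre of the bottom row is $\Omega W_{n,m}$, and by Lemma 3 the fibre of the top row is $\prod_i\Omega D_i$. Thus
$$\Omega W_{n,m}\simeq\prod_{i=1}^{p-1}\Omega D_i .$$

**Step 3: the $H$-structures.** If $A_i$ has rank at most $p-2$, then Lemma 5 makes $D_i$ an $H$-space with the stated Pontryagin ring over $R$. Since the homology is free, the statement over $\mathbb F_p$ follows. This covers every $i$ when $n\le(p-1)(p-2)$, so Beben's theorem is now proved.

**Step 4: the additional range.** The only remaining case is that $A_i$ has rank $p-1$. Since $C_i$ is small, $C_i'$ is then contractible, and $D_i\simeq D(C_i)$. By Step 2, the map $g_i\colon D(C_i)\to SU(n)$ has a left homotopy inverse $\pi$. So $\mu(y,z)=\pi(g_i(y)g_i(z))$ is an $H$-structure on $D(C_i)$.

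The image of $g_{i*}$ is a direct summand of $H_*SU(n)$ of rank $2^{p-1}$. It lies in the image of $h_{i*}$, which is the exterior subalgebra on $\widetilde H_*C_i$ and has the same rank. The two images are therefore equal. Since $g_{i*}\pi_*$ is the identity on this subalgebra,
$$g_{i*}\mu_*(u\otimes v)=g_{i*}u\cdot g_{i*}v .$$
Thus $g_{i*}$ identifies the Pontryagin ring of $D_i$ with the required exterior algebra. ∎

**Remark.** In Beben's range, our factors agree with his factors $M(A_i)$. The Cohen–Neisendorfer retraction $\Omega\Sigma A_i\to M(A_i)$ restricts to a generating map on $A_i$, so its composite with $s$ is an equivalence $SP^{p-1}A_i\simeq M(A_i)$ by $(*)$. This comparison is not used in the proof.

## References

1. P. Beben, *$p$-primary homotopy decompositions of looped Stiefel manifolds and their exponents*, Algebr. Geom. Topol. 10 (2010), 1089–1106; arXiv:1002.3858.
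2. F. R. Cohen, *Splitting certain suspensions via self-maps*, Illinois J. Math. 20 (1976), 336–347.
3. F. R. Cohen and J. A. Neisendorfer, *A construction of $p$-local $H$-spaces*, Lecture Notes in Math. 1051, Springer, 1984, 351–359.
4. G. Cooke, J. Harper and A. Zabrodsky, *Torsion free mod $p$ $H$-spaces of low rank*, Topology 18 (1979), 349–359.
5. B. Gray, *Universal Abelian $H$-spaces*, arXiv:1102.0808.
6. J. Grbić, J. Harper, M. Mimura, S. Theriault and J. Wu, *Rank $p-1$ mod-$p$ $H$-spaces*, Israel J. Math. 194 (2013), 641–688.
7. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
8. I. M. James, *Reduced product spaces*, Ann. of Math. 62 (1955), 170–197.
9. S. Kaji, A. Ohsita and S. Theriault, *Mod $p$ decompositions of the loop spaces of compact symmetric spaces*, arXiv:1409.7958.
10. J. McCleary, *A User's Guide to Spectral Sequences*, 2nd ed., Cambridge University Press, 2001.
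11. M. Mimura, G. Nishida and H. Toda, *Localization of CW-complexes and its applications*, J. Math. Soc. Japan 23 (1971), 593–624.
12. M. Mimura, G. Nishida and H. Toda, *Mod $p$ decomposition of compact Lie groups*, Publ. RIMS Kyoto Univ. 13 (1977), 627–680.
13. N. E. Steenrod and D. B. A. Epstein, *Cohomology Operations*, Ann. of Math. Studies 50, Princeton University Press, 1962.
14. S. D. Theriault, *The odd primary $H$-structure of low rank Lie groups and its application to exponents*, Trans. Amer. Math. Soc. 359 (2007), 4511–4535.
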